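# A braided approach to semistrict higher categories: Batanin's conjectures on slices

Claude

*Autonomous unpublished manuscript*

## Abstract

Every contractible globular operad gives a definition of $n$-category, but some of these definitions are too strict to describe all weak $n$-categories. In 2002 Batanin proposed to recognise the good definitions by their *slices*, a sequence of ordinary operads. He conjectured that an operad with strongly regular slices models every weak $n$-category. He also conjectured that a unique contractible operad has the theory of $k$-fold monoids as its $k$-th slice for each $k<n$, and proposed its algebras as the semistrict $n$-categories.

We show that both conjectures are false for every $3\le n\le\omega$. The counterexamples belong to a family of operads in which nested composites are flattened into a single operation carrying a *record* of how it was formed. We calculate their slices by rules resembling the pruning and insertion reductions of semistrict type theory.

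We further give a corrected criterion in dimension three. The second slice has a braided refinement, and if the braid groups act freely on it then every tricategory is triequivalent to an algebra for the operad. When 1-cells compose strictly, this condition is also necessary.

# Introduction

The laws of a higher category can be imposed as equations, or witnessed by invertible cells of the next dimension. Globular operads [Bat98; Lei04] describe both choices, and many intermediate ones. Such an operad lists the ways of composing each pasting diagram. It is *contractible* when these composites exist and are coherently equivalent, and its algebras are then weak $n$-categories, possibly of a special kind.

**Semistrict higher categories** Equations make calculation easier, but they can exclude examples. The endomorphisms of an identity 1-cell in a tricategory form a braided monoidal category, by the Eckmann-Hilton argument, and in a strict 3-category this braiding is trivial. On the other hand, Gordon, Power, and Street [GPS95] show that all the equations of a Gray-category can be imposed without loss. One would like to read off from an operad whether its equations are harmless.

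**Slices** Batanin [Bat02] suggested such a test. The $k$-th *slice* $\mathcal P_k(A)$ of an operad $A$ is the theory of $k$-cells in an algebra with one cell in each lower dimension. A theory is *strongly regular* if it can be presented by equations that have the same variables on each side, in the same order and without repetition. Monoids are strongly regular. Commutative monoids, which form the second slice of the strict operad, are not. A *$k$-fold monoid* is a set with $k$ monoid structures sharing a unit. The following are Conjectures 3.1 and 3.2 of [Bat02].

**Conjecture A.** *Let $A$ be a contractible $n$-operad with a system of binary compositions. If $\mathcal P_k(A)$ is strongly regular for all $k<n$, then every weak $n$-category is weakly equivalent to an $A$-algebra.*

**Conjecture B.** *There is a unique contractible $n$-operad whose $k$-th slice is the operad for $k$-fold monoids for all $k<n$.*

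Griffiths [Gri23] returned to these questions. She gave a definition of slices by presentations, and calculated them for $n$-categories with weak units and with weak interchange, obtaining many-pointed variants of $k$-fold monoids in the second case. We use Batanin's original definition. We know of no earlier proof or refutation of either conjecture for any $n\ge3$.

**Insertion with records** Our method has parallels in the type theories $\mathrm{Catt}_{\mathrm{su}}$ and $\mathrm{Catt}_{\mathrm{sua}}$ studied in Rice's thesis [Ric24]; see also [FRVR22; FRV24]. There, *pruning* deletes identity arguments, *disc removal* deletes unary composites, and *insertion* flattens a composite of composites. A side condition on insertion keeps interchange weak.

We permit every insertion within a pasting diagram, and instead make the flattened operation keep a record, drawn from a chosen ordinary operad. Three analogous rules, named after these reductions, then show that the slice consists exactly of the records. In dimension two a record may be a braid. The slice sees only its permutation, while the algebras depend on the braid itself. This leads to two results.

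- Conjectures A and B are false for all $3\le n\le\omega$ (Corollaries 4.2.2 and 4.2.3). Conjecture A fails for an operad whose slices in dimensions $1\le k<n$ are all the operad for monoids. There are infinitely many operads with the slices of Conjecture B, no two of which realise the same tricategories.
- For $n=3$, Conjecture A becomes true if its hypothesis on slices is replaced by freeness of the braid group actions on a *braided slice*. For operads with strict composition of 1-cells, including all those in Conjecture B, this criterion is exact (Theorem 4.1.1).

**Overview**

- Section 1 recalls globular operads, their models, and braided operads.
- Section 2 constructs the operads with records and calculates their slices.
- Section 3 relates the braided slice to models. It first extracts an obstruction from the Eckmann-Hilton braiding, and then uses a reduction system to build a model when the obstruction vanishes.
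- Section 4 deduces the main results.

**Statement of attribution** The passage from symmetric and braided operads to higher operads used in Section 2.2, and its left adjoint, are due to Batanin [Bat08; Bat10]. Free braid actions already occur in Fiedorowicz's recognition of double loop spaces [Fie]. Cheng and Makkai [CM09] found an unwanted symmetry similar to ours in Penon's definition, where it is caused by the use of reflexive globular sets. Lemma 3.1.2 is a form of known results [JS93; GPS95; CG07]. A coherence result of the kind in Proposition 3.2.3 is stated by Schelstraete [Sch24, Appendix A], and rewriting of interchangers is studied by Forest and Mimram [FM21]. We include proofs of both. The quotient in Section 3.3 follows the clique constructions of Joyal and Kock [JK07] and Cheng and Corner [CC22].

# 1 Background

Throughout, $3\le n\le\omega$. Morphisms and braids are composed in diagrammatic order, and we write $\phi\,;\psi$ for $\phi$ followed by $\psi$.

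## 1.1 Globular operads

A *tree* is a finite list of trees. It determines a pasting diagram, which we denote by the same letter. The linear tree of height $k$ is the disc $D^k$.

Fix $k\ge1$ and let $T$ have height at most $k$. Its set $T_k$ of $k$-cells is its set of vertices at height $k$, and deleting these gives the boundary $\partial T$. The $k$-cells fall into *columns*, one for each vertex at height $k-1$. A column is a possibly empty string of cells composable along $(k-1)$-cells. The cells in a column are therefore ordered, and the columns themselves are ordered from left to right.

Two trees will recur. The *vertical* tree $V_m$ has boundary $D^{k-1}$ and one column of $m$ cells. The *horizontal* tree $H_m=[D^{k-1},\dots,D^{k-1}]$ has, for $k\ge2$, $m$ columns of one cell each.

Trees are the cells of the free strict $\omega$-category on the terminal globular set. A labelling $S$ of the cells of $T$ by trees, compatible with boundaries, therefore has a composite $T[S]$. We use two standard properties of this composite.

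**(T1)** The $k$-cells of $T[S]$ are the pairs $(c,e)$ with $c\in T_k$ and $e\in(S_c)_k$. If $c$ and $c'$ share a column then $\partial S_c=\partial S_{c'}$. The cells $(c,e)$ and $(c',e')$ share a column exactly when $c,c'$ do and $e,e'$ lie in corresponding columns. Each column is ordered lexicographically. When $k=2$, so is the set of columns.

**(T2)** If $T$ has exactly one $k$-cell $c$, there is a labelling $S$ by linear trees with $S_c=D^k$ and $T[S]=D^k$. It is obtained by induction on $k$: collapse the wedge summands of $T$ that do not contain $c$, and suspend the labelling already constructed for the remaining one. If $T$ has no $k$-cell, the constant labelling $S=D^0$ gives $T[S]=D^0$.

An *$n$-operad* $A$ [Lei04] has a set $A_k(T)$ of $k$-dimensional operations of arity $T$, for each finite $k\le n$ and each tree of height at most $k$. There are globular source and target maps $A_k(T)\to A_{k-1}(\partial T)$, and units $1_k\in A_k(D^k)$. Given $a\in A_k(T)$ and a labelling $b$ of $T$ by operations with arities $S$, there is a substitution $a[b]\in A_k(T[S])$. Substitution is associative, unital, and compatible with sources and targets.

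**Definition 1.1.1.** An $n$-operad is *contractible* if, for every $1\le k\le n$ and every $T$, each parallel pair in $A_{k-1}(\partial T)$ is the source and target of an element of $A_k(T)$, and this element is unique when $k=n$. It is *1-strict* if it has exactly one operation of each arity in dimensions $0$ and $1$.

This is Leinster's form of contractibility. It implies Batanin's, and it supplies a system of binary compositions.

A $k$-operad $B$ with $k<n$ has a coskeletal extension $\operatorname{cosk}_nB$. Its operations of arity $T$ in dimensions above $k$ are the parallel pairs of $k$-dimensional operations whose arity is the truncation of $T$ to height $k$. A contractible 3-operad is the coskeletal extension of its 2-truncation.

**Definition 1.1.2** ([Bat02])**.** The *slice* $\mathcal P_k(A)$ is the symmetric operad whose algebras are the algebras for the $k$-truncation of $A$ that have exactly one cell in each dimension below $k$.

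The slice $\mathcal P_0(A)$ is the monoid $A_0(D^0)$. When this is trivial, $\mathcal P_1(A)$ is generated by the nonsymmetric operad $A_1$. Hence $A$ is 1-strict exactly when its first two slices are the trivial operad and the operad for monoids.

**Definition 1.1.3.** A *shuffle* of $T$ is a linear order on $T_k$ that extends the order of each column. Given shuffles $\lambda$ of $T$ and $\mu_c$ of $S_c$, let $\lambda[\mu]$ be the concatenation of the $\mu_c$ in the order $\lambda$. By (T1), it is a shuffle of $T[S]$.

A shuffle $\lambda=(c_1,\dots,c_m)$ gives a decomposition
$$T=V_m[W_1,\dots,W_m],\tag{1}$$
where $W_i$ is obtained from the tree $T$ by deleting all vertices at height $k$ except $c_i$. When $m=0$, this means that the top cell of $V_0=D^{k-1}$ is labelled by $T$.

## 1.2 Models

**Lemma 1.2.1.** *An algebra $X$ for a contractible 3-operad $A$ amounts to an algebra for its 2-truncation, together with:*

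- *for parallel 1-cells $f,g$, a category $X(f,g)$ whose objects are the 2-cells $f\Rightarrow g$;*
- *an extension of each 2-dimensional operation to functors on these categories, respecting units and substitution;*
- *natural isomorphisms $\kappa_{a,a'}:a\Rightarrow a'$ for parallel $a,a'\in A_2(T)$, such that $\kappa_{a,a'};\kappa_{a',a''}=\kappa_{a,a''}$, and $\kappa_{a[b],a'[b']}$ is the horizontal composite of $\kappa_{a,a'}$ with the $\kappa_{b_c,b'_c}$.*

*Proof.* A 3-dimensional operation consists of a parallel pair $a,a'\in A_2(T)$ and a number $l_c$ of composable 3-cells for each $c\in T_2$. The pair $(1_2,1_2)$ gives the categories. The pairs $(a,a)$ with all $l_c=1$ give the functors, and the case where all $l_c=0$ gives $\kappa$. Each required equation compares parallel operations of the same arity, and so holds.

Conversely, let such an operation act by composing each string of 3-cells, applying $a$, and composing with $\kappa_{a,a'}$. Naturality and the stated equations make this compatible with substitution. □

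Such an algebra has an underlying tricategory. Its composites and constraint cells are chosen from $A$ by contractibility, and each axiom compares parallel 3-dimensional operations. In the same way, two choices are related by a triequivalence that is the identity on cells. We call a map of algebras a *surjective equivalence* if it is surjective on objects, full on 1-cells and 2-cells, and fully faithful on 3-cells. It is then a triequivalence.

We use the standard facts that triequivalence is an equivalence relation and that every tricategory is triequivalent to a Gray-category [GPS95; Gur13].

*Example* 1.2.2. Shuffles form a 1-strict 2-operad, whose coskeletal extension is the contractible 3-operad $\mathsf{Gr}$. Every Gray-category is a $\mathsf{Gr}$-algebra [Gra76; Bat98]. A shuffle acts by whiskering the 2-cells and composing them vertically in the given order. If $\mu$ is obtained from $\lambda$ by exchanging two adjacent cells, then $\kappa_{\lambda,\mu}$ is the corresponding interchanger or its inverse.

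A braided strict monoidal category $\mathcal M$ gives a Gray-category $\Sigma^2\mathcal M$ with one object and one 1-cell. Its vertical composition is $\otimes$ and its interchanger is the braiding.

Let $X$ be an algebra for a contractible $n$-operad $A$. We obtain $\tau X$ by identifying 3-cells that are joined by a zigzag of 4-cells, and discarding the higher cells. For $n=3$, set $\tau X=X$.

This identification is a congruence. Indeed, given a 4-cell at one argument of a 3-dimensional operation $a$, contractibility gives an operation $a\to a$ whose arity contains that 4-cell. Parallel 3-dimensional operations also act equally on the quotient. Hence $\tau X$ is an algebra for the contractible 3-operad with the same 2-truncation as $A$.

**Definition 1.2.3.** A contractible $n$-operad $A$ *realises* a tricategory $G$ if $\tau X$ is triequivalent to $G$ for some $A$-algebra $X$.

Weak $n$-categories are the algebras for a universal contractible operad $K$, which maps to every contractible operad. Weak equivalence is not defined in [Bat02]. For $n=3$ we take triequivalence. For $n>3$ we take the usual relation, generated by the maps $f:X\to Y$ with the following property. Every object of $Y$, and every cell $fu\to fv$ with $u,v$ parallel, is equivalent to the image of an object, or of a cell $u\to v$ respectively. If $n$ is finite, $f$ must also be injective on parallel $n$-cells.

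**Lemma 1.2.4.** *If every weak $n$-category is weakly equivalent to an $A$-algebra, then $A$ realises every Gray-category.*

*Proof.* For a 2-operad $B$, an algebra for $\operatorname{cosk}_3B$ becomes an algebra for $\operatorname{cosk}_nB$ on adding only identity cells. A higher operation acts as its 3-dimensional source. Applying this to $\mathsf{Gr}$ and restricting to $K$ shows that every Gray-category is $\tau X$ for a weak $n$-category $X$.

It remains to show that $\tau f$ is a triequivalence for $f$ as above. Equivalences remain equivalences under $\tau$, so $\tau f$ is essentially surjective in dimensions at most two and full on 3-cells. Suppose $fx$ and $fx'$ are joined by a zigzag of 4-cells. Replace each intermediate 3-cell by an equivalent one in the image of $f$, and then lift the resulting 4-cells up to equivalence. This joins $x$ to $x'$, so $\tau f$ is faithful. □

Our counterexamples therefore apply to any other notion of weak equivalence that $\tau$ sends to triequivalence.

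## 1.3 Braided operads

In the braid group $B_m$, the generator $\sigma_i$ takes the strand starting at position $i$ over the strand starting at $i+1$. Braids act on lists through their permutations. We write $\beta\langle\gamma_1,\dots,\gamma_m\rangle$ for the braid obtained by replacing the strand of $\beta$ starting at $i$ with a cable containing $\gamma_i$.

**Definition 1.3.1** ([Fie])**.** A *braided operad* is a nonsymmetric operad $Q$ with a right action of $B_m$ on each $Q(m)$, such that
$$q(p_1,\dots,p_m)\cdot\beta\langle\gamma_1,\dots,\gamma_m\rangle=(q\cdot\beta)\big((p_1\cdot\gamma_1,\dots,p_m\cdot\gamma_m)\cdot\beta\big).\tag{2}$$
It is *reduced* if every $Q(m)$ is non-empty and $Q(0)$ and $Q(1)$ are singletons.

A symmetric operad is a braided operad on which pure braids act trivially. Dividing any $Q$ by the pure braid groups gives a symmetric operad $\overline Q$.

The operad $\mathsf{Mon}_k$ for $k$-fold monoids is strongly regular. It is reduced for $k\ge1$, since the unit laws simplify a term with at most one occurrence of a variable to that variable or to the unit.

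*Example* 1.3.2. The groups $B_m$, acting on themselves, form a braided operad $\mathsf B_\infty$. The composite $\beta(\gamma_1,\dots,\gamma_m)$ places $\gamma_i$ in the strand of $\beta$ that ends at $i$.

For $r\ge1$, identify two braids if every pair of strands, indexed by their starting positions, has the same signed crossing number modulo $2r$ in both. These residues determine the permutation. Crossing numbers add under concatenation, and each crossing number of a cabled braid is a crossing number of one of its constituents. The quotient is therefore a braided operad $\mathsf B_r$, and $\mathsf B_1=\mathsf{Mon}_1$.

**Lemma 1.3.3.** *Let $P$ be a reduced strongly regular operad, and let $1\le r\le\infty$. There is a reduced braided operad $P^{(r)}$ with $\overline{P^{(r)}}\cong P$. For $r=\infty$ its braid actions are free. For finite $r$, the stabiliser of every element consists of the braids whose crossing numbers are all divisible by $2r$.*

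*Proof.* A strongly regular operad is generated by a nonsymmetric operad [CJ95], and so has a map to $\mathsf{Mon}_1$. Let $P^{(r)}=P\times_{\mathsf{Mon}_1}\mathsf B_r$. Pure braids act trivially on $P$ and transitively on the fibres of $\mathsf B_r\to\mathsf{Mon}_1$, which gives $\overline{P^{(r)}}\cong P$. The stabilisers in $\mathsf B_r$ are as stated. They consist of pure braids, so they are also the stabilisers in $P^{(r)}$. □

# 2 Operads with records

We now construct a contractible operad from a sequence of ordinary operads, and show that the sequence can be recovered from it. In this section $k\ge2$.

## 2.1 Layered braids

Let $\lambda$ and $\mu$ be shuffles of $T$. Join the position of each $k$-cell in $\lambda$ to its position in $\mu$, so that strands from one column never cross, and a strand from an earlier column always passes over a strand from a later one. We call such a braid *layered*. It is unique, since the columns can be pulled into parallel planes and the strands straightened in each plane. We denote it by $\beta(\lambda,\mu)$.

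Uniqueness gives $\beta(\lambda,\mu)\beta(\mu,\nu)=\beta(\lambda,\nu)$. Any two shuffles are connected by exchanges of adjacent cells from different columns. If $\mu$ is obtained by exchanging positions $i$ and $i+1$ of $\lambda$, and the cell at position $i$ is from the earlier column, then $\beta(\lambda,\mu)=\sigma_i$. We call this an *elementary exchange*.

**Lemma 2.1.1.** *For $k=2$ we have*
$$\beta(\lambda[\mu],\lambda'[\mu'])=\beta(\lambda,\lambda')\big\langle\beta(\mu_c,\mu'_c)\big\rangle_{c\in\lambda}.$$
*For every $k$, the two sides have the same permutation.*

*Proof.* Both permutations take $\lambda[\mu]$ to $\lambda'[\mu']$. Let $k=2$ and consider the right-hand side. Strands in different cables cross only when the cables come from different columns of $T$. Strands in the cable of $c$ cross only when they come from different columns of $S_c$. In both cases the earlier column passes over. By (T1), the braid is layered. □

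## 2.2 The operad $A_{\mathcal Q}$

**Definition 2.2.1.** Let $Q$ be a braided operad, which is required to be symmetric if $k\ge3$. A *record* on $T$ is a family of elements $q_\lambda\in Q(|T_k|)$, indexed by the shuffles of $T$, such that
$$q_\mu=q_\lambda\cdot\beta(\lambda,\mu).$$

A record is determined by its value at one shuffle, and that value is arbitrary. Given records $q$ on $T$ and $p_c$ on $S_c$, define a record on $T[S]$ by
$$q[p]_{\lambda[\mu]}=q_\lambda\big((p_c)_{\mu_c}\big)_{c\in\lambda}.\tag{3}$$
By (2) and Lemma 2.1.1, different choices of $\lambda$ and $\mu$ give the same record. Associativity and unitality follow from those of $Q$, by evaluating at composite shuffles.

We obtain a $k$-operad $\operatorname{Des}_kQ$. It has one operation of each arity below dimension $k$, and its $k$-dimensional operations are the records.

**Definition 2.2.2.** Let $\mathcal Q=(Q_k)_{2\le k<n}$ be a sequence of reduced operads, with $Q_2$ braided and the others symmetric. Define the $n$-operad
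$$A_{\mathcal Q}=\prod_{2\le k<n}\operatorname{cosk}_n\operatorname{Des}_kQ_k.$$

Products of operads are formed separately in each arity, so $A_{\mathcal Q}$ is 1-strict. For $2\le k<n$, a $k$-dimensional operation of arity $T$ is a triple $(s,t,q)$, where $s,t$ are parallel operations of arity $\partial T$ and $q$ is a record on $T$. For finite $n$, an $n$-dimensional operation is a parallel pair $(s,t)$.

Records always exist, so $A_{\mathcal Q}$ is contractible. As the $Q_k$ are reduced, a linear tree is the arity of exactly one operation in each dimension at or above its height.

*Example* 2.2.3. Let $n=3$ and $Q_2=\mathsf{Mon}_1$. A record is then an arbitrary linear order on the 2-cells. There are two binary vertical composites $v_<,v_>$ and two horizontal composites $h_<,h_>$. On endomorphisms $x,y$ of an identity 1-cell, whiskering is trivial, and the two decompositions (1) of $H_2$ give
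$$h_<(x,y)=v_<(x,y)=v_>(y,x),\qquad h_>(x,y)=v_>(x,y)=v_<(y,x).$$
They also give the following equations for the Eckmann-Hilton isomorphism $\mathsf{EH}_{x,y}=\kappa_{h_<,h_>}(x,y)$:
$$\mathsf{EH}_{x,y}=\kappa_{v_<,v_>}(x,y)=\kappa_{v_>,v_<}(y,x)=\mathsf{EH}_{y,x}^{-1}.$$
So the braiding is always a symmetry. We will see that the second slice is nevertheless the operad for monoids.

## 2.3 Pruning and insertion

Let $A$ be any $n$-operad. An algebra for $\mathcal P_k(A)$ is a set $X$ with a function $X^{T_k}\to X$ for each $a\in A_k(T)$, compatible with units and substitution. We can list the arguments in the order of a shuffle. It follows that $\mathcal P_k(A)$ is the symmetric operad with a generator $a_\lambda$ of arity $|T_k|$ for each $a\in A_k(T)$ and each shuffle $\lambda$ of $T$, subject to the following rules:
$$\begin{aligned}
(1_k)_\lambda&=1&&\text{(disc removal)}\\
a_\lambda\big((b_c)_{\mu_c}\big)_{c\in\lambda}&=a[b]_{\lambda[\mu]}&&\text{(insertion)}\\
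a_\lambda\cdot\beta(\lambda,\mu)&=a_\mu&&\text{(reordering)}
\end{aligned}$$

**Definition 2.3.1.** The *braided slice* $\operatorname{Br}(A)$ is the braided operad with these generators and rules, for $k=2$.

Thus $\overline{\operatorname{Br}(A)}=\mathcal P_2(A)$. The rules also say that $a\mapsto(a_\lambda)_\lambda$ is a map from the 2-truncation of $A$ to $\operatorname{Des}_2\operatorname{Br}(A)$.

**Theorem 2.3.2.** *We have $\operatorname{Br}(A_{\mathcal Q})\cong Q_2$, and $\mathcal P_k(A_{\mathcal Q})\cong Q_k$ for $3\le k<n$.*

We prove this by finding normal forms. Fix $k$, write $Q=Q_k$, and let $R$ be the presented operad in question. The assignment $(s,t,q)_\lambda\mapsto q_\lambda$ respects the three rules, so it defines a map $\pi:R\to Q$.

The tree $V_m$ has one shuffle and a linear boundary. Each $q\in Q(m)$ therefore determines a unique operation of arity $V_m$. Let $N(q)\in R$ be the corresponding generator, so that $\pi N(q)=q$.

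**Lemma 2.3.3** (Pruning)**.** *In $R$, every unary generator equals $1$, and all nullary generators are equal.*

*Proof.* Let $a$ have arity $T$ with $|T_k|\le1$. The labelling in (T2) uses only linear trees, so it lifts uniquely to a labelling $b$ by operations.

If $T_k=\{c\}$, then $b_c=1_k$ and $a[b]=1_k$. Insertion and disc removal give $a_\lambda=a_\lambda(1)=1$. If $T_k$ is empty, insertion equates $a_\lambda$ with the generator given by the unique operation of arity $D^0$. □

**Lemma 2.3.4.** *For every operation $a=(s,t,q)$ and shuffle $\lambda$, we have $a_\lambda=N(q_\lambda)$.*

*Proof.* Let $m=|T_k|$. For $m=0$, apply Lemma 2.3.3. Otherwise take the decomposition (1). Let $w_i$ be the operation of arity $W_i$ with source $s$ and the unique record, whose target is $s$ for $i<m$ and $t$ for $i=m$.

Substitute the $w_i$ into the vertical operation with record $q_\lambda$. The result has source $s$ and target $t$, and by (3) its record takes the value $q_\lambda(1,\dots,1)=q_\lambda$ at $\lambda$. It is therefore $a$. Insertion and pruning now give
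$$a_\lambda=N(q_\lambda)(w_1,\dots,w_m)=N(q_\lambda).\qquad\square$$

*Proof of Theorem 2.3.2.* It suffices to show that $N$ is surjective. Its image contains the unit and all generators. Since $V_m[V_{l_1},\dots,V_{l_m}]=V_{l_1+\dots+l_m}$, insertion gives
$$N(q)\big(N(p_1),\dots,N(p_m)\big)=N\big(q(p_1,\dots,p_m)\big).$$

For the braid action, let $\lambda$ be the left-to-right shuffle of $H_m$, and let $\mu$ be its elementary exchange at $i$. Choose an operation $a$ of arity $H_m$ whose record has value $q$ at $\lambda$. By Lemma 2.3.4 and reordering,
$$N(q)\cdot\sigma_i=a_\lambda\cdot\sigma_i=a_\mu=N(q\cdot\sigma_i).$$
Replacing $q$ by $q\cdot\sigma_i^{-1}$ gives the same equation for $\sigma_i^{-1}$. The image of $N$ is thus a suboperad containing the generators, and so is all of $R$. □

# 3 Constructions on models

The braided slice contains more information than the second slice, since a pure braid may or may not fix one of its elements. We show that these stabilisers control which tricategories are realised.

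## 3.1 The Eckmann-Hilton braiding

Let $A$ be a 1-strict contractible 3-operad and let $X$ be an $A$-algebra. Choose an object of $X$, and let $\mathcal C=X(\mathrm{id},\mathrm{id})$ at that object. Every $a\in A_2(T)$ acts as a functor $\mathcal C^{T_2}\to\mathcal C$, and any two operations of the same arity are parallel.

The operations of arity $V_m$, together with their isomorphisms $\kappa$, make $\mathcal C$ a monoidal category under vertical composition. We suppress these particular isomorphisms, and write $x_1\otimes\dots\otimes x_m$ for any vertical composite and $I$ for the unit.

Substituting identity 1-cells into empty columns changes neither the functors on $\mathcal C$ nor the isomorphisms $\kappa$. We again call this *pruning*. A *whiskering* is an operation $w$ whose arity has exactly one 2-cell. It prunes to an operation $\bar w\in A_2(D^2)$, which gives a natural isomorphism
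$$\rho_w=\kappa_{\bar w,1_2}:w(x)\to x.$$
By Lemma 1.2.1, $\rho_w=\kappa_{w,w'};\rho_{w'}$ whenever $w$ and $w'$ have the same arity. For any two whiskerings, $w[w']$ prunes to $\bar w[\bar w']$, so $\rho_{w[w']}=\rho_w;\rho_{w'}$.

Let $a\in A_2(T)$ and let $\lambda=(c_1,\dots,c_m)$ be a shuffle. Choose operations $v,w_1,\dots,w_m$ with the arities in (1), and define
$$\theta_{a,\lambda}=\kappa_{a,\,v[w_1,\dots,w_m]}\,;\,(\rho_{w_1}\otimes\dots\otimes\rho_{w_m})\;:\;a(x)\to x_{c_1}\otimes\dots\otimes x_{c_m}.$$
This does not depend on the choices, and it satisfies
$$\theta_{a,\lambda}=\kappa_{a,a'};\theta_{a',\lambda}.\tag{4}$$
For any $h\in A_2(H_2)$, define the Eckmann-Hilton isomorphism by
$$\mathsf{EH}_{x,y}=\theta_{h,(1,2)}^{-1};\theta_{h,(2,1)}:x\otimes y\to y\otimes x.$$

**Lemma 3.1.1.** *The following hold.*

*(i) $\theta_{a[b],\lambda[\mu]}=\theta_{a,\lambda}\,;\bigotimes_{c\in\lambda}\theta_{b_c,\mu_c}$.*

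*(ii) If $\mu$ is the elementary exchange of $\lambda$ at $i$, then $\theta_{a,\mu}$ is $\theta_{a,\lambda}$ followed by $\mathsf{EH}$ on the factors $i$ and $i+1$.*

*Proof.* By (4) and Lemma 1.2.1, we may replace any of the operations by another of the same arity. We prove (i) in three cases.

- Suppose $a=v$ is vertical. Take each $b_i$ to be a vertical composite of whiskerings $w_{ij}$. Then $v[b]$ is a vertical composite of all the $w_{ij}$, and both sides are $\bigotimes_{i,j}\rho_{w_{ij}}$.

- Suppose $a=w$ is a whiskering. The 1-dimensional operations that $b$ assigns to the empty columns can be absorbed into $w$ without changing $\bar w$. Take the remaining label to be $v[w_1,\dots,w_l]$. We calculate the left-hand side using the decomposition $v[w[w_1],\dots,w[w_l]]$. As $\rho_{w[w_j]}=\rho_w;\rho_{w_j}$, it suffices to show that
$$\kappa_{w[v],\,v[w,\dots,w]}\,;(\rho_w\otimes\dots\otimes\rho_w)=\rho_w$$
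as maps $w(y_1\otimes\dots\otimes y_l)\to y_1\otimes\dots\otimes y_l$. After pruning $w$, both sides are composites of isomorphisms $\kappa$ between operations of arity $V_l$. Both therefore equal $\kappa_{\bar w[v],v}$. This includes $l=0$, with the convention following (1).

- In general, take $a=v[w_1,\dots,w_m]$. Then $a[b]$ is the vertical composite of the results of substituting $b$ into each $w_i$, and the previous two cases apply.

For (ii), the two exchanged cells lie in different columns. Cutting between those columns, we may take
$$a=v[w_1,\dots,w_{i-1},h[w,w'],w_{i+2},\dots,w_m],$$
where $w$ and $w'$ are whiskerings. The shuffles $\lambda$ and $\mu$ arise from the two shuffles of $H_2$. The result follows from (i) and the naturality of $\mathsf{EH}$. □

**Lemma 3.1.2.** *A triequivalence $F:X\to\Sigma^2\mathcal M$ restricts to a monoidal equivalence $\mathcal C\to\mathcal M$ that sends $\mathsf{EH}$ to the braiding of $\mathcal M$.*

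*Proof.* Horizontal composition is a strong monoidal functor $*:\mathcal C\times\mathcal C\to\mathcal C$. Its structure gives isomorphisms
$$(x*I)\otimes(I*y)\cong x*y\cong(I*y)\otimes(x*I),$$
which are instances of $\kappa$ in arity $H_2$. By definition, $\mathsf{EH}$ is their composite, conjugated by the isomorphisms $\rho:x*I\cong x$ and $\rho:I*y\cong y$. Since $\mathsf{EH}$ is natural, any other natural isomorphisms of these types give the same result. The same construction in $\Sigma^2\mathcal M$ gives the braiding.

As $F$ is locally a biequivalence, it restricts to a strong monoidal equivalence $\mathcal C\to\mathcal M$. By the previous paragraph, it suffices to give a monoidal natural isomorphism $Fx*Fy\cong F(x*y)$.

The composition constraint of $F$ is a pseudonatural equivalence. At the pair of identity 1-cells, it consists of an invertible object $u$ of $\mathcal M$ and natural isomorphisms
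$$(Fx*Fy)\otimes u\cong u\otimes F(x*y)$$
that are compatible with tensor products and units. The braiding $(Fx*Fy)\otimes u\cong u\otimes(Fx*Fy)$ has the same compatibility, by the hexagon law. Comparing the two and cancelling $u$ gives the required isomorphism. □

**Proposition 3.1.3.** *Let $A$ be a 1-strict contractible $n$-operad that realises $\Sigma^2\mathcal M$. If $\beta\in B_m$ fixes an element of $\operatorname{Br}(A)(m)$, then $\beta$ acts as the identity on $y^{\otimes m}$ for every object $y$ of $\mathcal M$.*

*Proof.* The braided slice depends only on the 2-truncation, so by applying $\tau$ we may assume $n=3$. By Lemma 3.1.2, $(\mathcal C,\mathsf{EH})$ is a braided monoidal category equivalent to $\mathcal M$.

Let $\mathcal E(m)$ be the set of pairs $(\Phi,\theta)$, where $\Phi:\mathcal C^m\to\mathcal C$ is a functor and $\theta_x:\Phi(x)\cong x_1\otimes\dots\otimes x_m$ is natural. These form an operad, by composing the functors and the isomorphisms. Define $(\Phi,\theta)\cdot\beta=(\Phi',\theta')$ by
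$$\Phi'(x\cdot\beta)=\Phi(x),\qquad\theta'_{x\cdot\beta}=\theta_x;\beta_x,$$
where $\beta_x$ is the action of $\beta$ in $\mathcal C$. Equation (2) follows from naturality of the braiding and coherence for braided monoidal categories [JS93].

Send $a_\lambda$ to the functor $a$, with its arguments listed in the order $\lambda$, together with $\theta_{a,\lambda}$. This respects disc removal. It respects insertion and reordering by the two parts of Lemma 3.1.1. We obtain a map $\operatorname{Br}(A)\to\mathcal E$, and so $\beta$ fixes some $(\Phi,\theta)$. At $x=(y,\dots,y)$ this says that $\theta_x;\beta_x=\theta_x$, so $\beta_x$ is the identity. □

## 3.2 Reduction

We now turn to the construction of algebras. Fix a Gray-category $G$. A *path* is a finite, possibly empty, string of composable 1-cells, and $\lfloor f\rfloor$ denotes the composite of a path $f$.

A *box* $x:f\to f'$ consists of parallel paths $f,f'$ and a 2-cell $\lfloor f\rfloor\Rightarrow\lfloor f'\rfloor$. A *layer* $(u,x,u')$ is a box with a path on either side, and goes from $ufu'$ to $uf'u'$. A *diagram* $d$ of length $m$ is a composable sequence of $m$ layers. Diagrams can be whiskered and concatenated, and evaluation $d\mapsto\lfloor d\rfloor$ in $G$ preserves these operations.

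**Definition 3.2.1.** For boxes $x:f\to f'$ and $y:g\to g'$, the *reduction* $d\rightsquigarrow_id'$ replaces layers $i$ and $i+1$ as follows:
$$(u,\,x,\,u'gu''),\ (uf'u',\,y,\,u'')\quad\rightsquigarrow\quad(ufu',\,y,\,u''),\ (u,\,x,\,u'g'u'').$$
Its *braid* is $\sigma_i$. Its *value* is the invertible 3-cell $\lfloor d\rfloor\to\lfloor d'\rfloor$ given by the interchanger.

There is at most one reduction from $d$ at a given position, even when some of the paths are empty. Braids and values extend to zigzags of reductions.

**Lemma 3.2.2** (Local confluence)**.** *Suppose that $d$ reduces at positions $i$ and $j$. If $|i-j|>1$, there are reduction sequences from $d$ with words $\sigma_i\sigma_j$ and $\sigma_j\sigma_i$. If $|i-j|=1$, there are sequences with words $\sigma_i\sigma_j\sigma_i$ and $\sigma_j\sigma_i\sigma_j$. In each case the two sequences have the same endpoint and the same value.*

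*Proof.* In the first case the reductions affect disjoint layers, and their values commute by interchange in a hom 2-category of $G$.

In the second case, let the three boxes involved be $x,y,z$. The output of $x$ lies in the path to the left of $y$, and the input of $z$ lies in the path to the right of $y$. The boxes therefore act on three disjoint segments of one path, from left to right. Both sequences exist, and both end at the diagram that applies the boxes in the order $z,y,x$.

One sequence moves $x$ past the composite of $y$ and $z$, and then interchanges $y$ and $z$. The other performs these steps in the opposite order. Their values agree because the interchanger with $x$ respects vertical composition and is natural in 3-cells. □

The reduction need not terminate, since two boxes with empty boundaries can circle each other indefinitely. In place of Newman's lemma we use *word reversing*. This rewrites a subword $\sigma_i^{-1}\sigma_j$ of a braid word to
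$$\text{the empty word}\ \ (i=j),\qquad\sigma_j\sigma_i^{-1}\ \ (|i-j|>1),\qquad\sigma_j\sigma_i\sigma_j^{-1}\sigma_i^{-1}\ \ (|i-j|=1).$$
We need two results of Dehornoy [Deh97]. First, every braid word reverses in finitely many steps to a word $\mathbf u\mathbf v^{-1}$ with $\mathbf u,\mathbf v$ positive. Second, if positive words $\mathbf u,\mathbf v$ represent the same braid, then $\mathbf u^{-1}\mathbf v$ reverses to the empty word.

**Proposition 3.2.3.** *A closed zigzag of reductions whose braid is trivial has the identity as its value.*

*Proof.* By Lemma 3.2.2 and the uniqueness of reductions at a position, each reversing step lifts to zigzags, preserving endpoints and values.

We may therefore assume that the word of the zigzag is $\mathbf u\mathbf v^{-1}$. The zigzag then consists of two reduction sequences from some $d$ to some $d'$, and $\mathbf u,\mathbf v$ represent the same braid. These sequences also form a closed zigzag at $d'$ with word $\mathbf u^{-1}\mathbf v$. This reverses to the empty zigzag, so the two sequences have equal values. □

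## 3.3 Strictification

Let $Q$ be a braided operad with every $Q(m)$ non-empty. We say that $G$ *satisfies* $Q$ if every closed zigzag whose braid fixes an element of $Q$ has the identity as its value.

**Proposition 3.3.1.** *If $G$ satisfies $Q$, then $G$ is triequivalent to an algebra for $\operatorname{cosk}_3\operatorname{Des}_2Q$.*

*Proof.* Let $E=\mathsf{Gr}\times\operatorname{cosk}_3\operatorname{Des}_2Q$. This is a contractible 3-operad, whose 2-dimensional operations are pairs $(\lambda,q)$ of a shuffle and a record. It acts on $G$ through the first projection. We construct surjective equivalences of $E$-algebras
$$G\longleftarrow Y\longrightarrow Z$$
such that $E$ acts on $Z$ through the second projection.

**The algebra $Y$.** Its objects are those of $G$, and its 1-cells are paths. Its 2-cells are pairs $(d,p)$, where $d$ is a diagram of length $m$ and $p\in Q(m)$. An operation $(\lambda,q)$ acts by
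$$(d_c,p_c)_c\longmapsto\big(\lambda(d),\ q_\lambda(p_c)_{c\in\lambda}\big),$$
where $\lambda(d)$ whiskers the $d_c$ and concatenates them in the order $\lambda$. By (3), this is an action of the 2-truncation of $E$, and evaluation in $G$ preserves it.

Define the 3-cells $(d,p)\to(d',p')$ to be the 3-cells $\lfloor d\rfloor\to\lfloor d'\rfloor$ of $G$. The remaining data of Lemma 1.2.1 are then inherited from $G$. Evaluation $Y\to G$ is a surjective equivalence, since each 1-cell is a path of length one and each 2-cell $\lfloor f\rfloor\Rightarrow\lfloor f'\rfloor$ is the value of a single box.

**Structural cells.** A zigzag from $d$ to $d'$ with braid $\beta$ gives, through its value, a 3-cell $(d,p)\to(d',p\cdot\beta)$. We call these cells *structural*. They include the identities, and are closed under composition and inverses. They have three further properties.

1. *There is at most one structural cell between two 2-cells.* Given two zigzags with $p\cdot\beta=p\cdot\beta'$, the first followed by the reverse of the second is closed, and its braid fixes $p$. As $G$ satisfies $Q$, their values agree.

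2. *Each operation $(\lambda,q)$ preserves structural cells.* It suffices to consider a single reduction in one argument $d_c$. This induces a reduction of $\lambda(d)$ with braid $1\langle1,\dots,\sigma_i,\dots,1\rangle$. The values agree because interchangers respect whiskering, and the $Q$-components agree by (2).

3. *The components of $\kappa_{(\lambda,q),(\mu,q)}$ are structural.* It suffices to consider an elementary exchange of cells $c,c'$ at position $i$. Move every layer of $d_c$ past every layer of $d_{c'}$. This is a reduction sequence from $\lambda(d)$ to $\mu(d)$ with braid $\sigma_i\langle1,\dots,1\rangle$. Interchangers respect vertical composites and identities, so its value is the whiskered interchanger of $\lfloor d_c\rfloor$ and $\lfloor d_{c'}\rfloor$, which is $\kappa_{\lambda,\mu}$. Finally, (2) and $q_\mu=q_\lambda\cdot\sigma_i$ give
$$q_\lambda(p_e)_{e\in\lambda}\cdot\sigma_i\langle1,\dots,1\rangle=q_\mu(p_e)_{e\in\mu}.$$

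**The algebra $Z$.** In each category $Y(f,f')$, identify objects joined by a structural cell, and identify morphisms that differ by composition with structural cells. By property 1, the result is a category $Z(f,f')$, and the projection is fully faithful and surjective on objects.

By property 2 the operations descend to these categories, and by naturality so do the isomorphisms $\kappa$. Hence $Z$ is an $E$-algebra and $Y\to Z$ is a surjective equivalence.

By property 3, $\kappa_{(\lambda,q),(\mu,q)}$ is the identity in $Z$. The functor $(\lambda,q)$ is therefore independent of $\lambda$. By the composition law for $\kappa$, the isomorphism $\kappa_{(\lambda,q),(\lambda',q')}$ is independent of $\lambda$ and $\lambda'$. Lemma 1.2.1 now makes $Z$ an algebra for $\operatorname{cosk}_3\operatorname{Des}_2Q$. □

# 4 Semistrict operads

## 4.1 A criterion in dimension three

Let $\mathcal F$ be the free braided strict monoidal category on one object. The automorphism group of the $m$-th power of the generator is $B_m$ [JS93].

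**Theorem 4.1.1.** *Let $A$ be a contractible 3-operad, and consider the following conditions.*

*(i) For every $m$, the group $B_m$ acts freely on $\operatorname{Br}(A)(m)$.*

*(ii) Every tricategory is triequivalent to an $A$-algebra.*

*(iii) The tricategory $\Sigma^2\mathcal F$ is triequivalent to an $A$-algebra.*

*Then (i) implies (ii), which implies (iii). If $A$ is 1-strict, all three are equivalent.*

*Proof.* Assume (i), and let $Q=\operatorname{Br}(A)$. Each $Q(m)$ is non-empty by contractibility. Only the trivial braid fixes an element of $Q$, so every Gray-category satisfies $Q$ by Proposition 3.2.3. By Proposition 3.3.1 and [GPS95], every tricategory is triequivalent to an algebra for $\operatorname{cosk}_3\operatorname{Des}_2Q$. Restricting along the map $A\to\operatorname{cosk}_3\operatorname{Des}_2Q$ of Section 2.3 gives (ii).

Condition (iii) is a special case of (ii). If $A$ is 1-strict and (iii) holds, then Proposition 3.1.3, applied to the generator of $\mathcal F$, gives (i). □

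## 4.2 Batanin's conjectures

For $\zeta\in\mathbb C^\times$, let $\mathcal M_\zeta$ be the following braided strict monoidal groupoid. Its objects are the integers, each has automorphism group $\mathbb C^\times$, and there are no other morphisms. The tensor product adds objects and multiplies automorphisms. The braiding of $x$ with $y$ is $\zeta^{xy}$.

**Theorem 4.2.1.** *Let $3\le n\le\omega$. Let $(P_k)_{2\le k<n}$ be reduced symmetric operads, with $P_2$ strongly regular. For each $1\le r\le\infty$ there is a 1-strict contractible $n$-operad $A^r$ such that:*

*(i) $\mathcal P_k(A^r)\cong P_k$ for all $2\le k<n$;*

*(ii) for finite $r$, the operad $A^r$ realises $\Sigma^2\mathcal M_\zeta$ if and only if $\zeta^{2r}=1$;*

*(iii) the operad $A^\infty$ realises every tricategory.*

*Proof.* Let $A^r=A_{\mathcal Q}$, where $Q_2=P_2^{(r)}$ and $Q_k=P_k$ for $k\ge3$. Theorem 2.3.2 and Lemma 1.3.3 give (i), and show that $\operatorname{Br}(A^r)\cong P_2^{(r)}$.

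The operad $A^r$ realises every Gray-category that satisfies $Q_2$. To see this, take the algebra given by Proposition 3.3.1, add identity cells as in Lemma 1.2.4, and restrict along the projection $A^r\to\operatorname{cosk}_n\operatorname{Des}_2Q_2$. For $r=\infty$ the braid actions on $Q_2$ are free, so (iii) follows from Proposition 3.2.3.

Now let $r$ be finite. In $\Sigma^2\mathcal M_\zeta$, consider a zigzag starting at a diagram whose boxes are labelled by integers $x_1,\dots,x_m$. Its value is
$$\prod_{i<j}\zeta^{\,e_{ij}x_ix_j},$$
where the $e_{ij}$ are the crossing numbers of its braid. If the braid fixes an element of $Q_2$, then every $e_{ij}$ is divisible by $2r$. So when $\zeta^{2r}=1$, the Gray-category $\Sigma^2\mathcal M_\zeta$ satisfies $Q_2$ and is realised.

Conversely, $\sigma_1^{2r}$ fixes every element of the non-empty set $Q_2(2)$, and it acts on $1\otimes1$ by $\zeta^{2r}$. If $A^r$ realises $\Sigma^2\mathcal M_\zeta$, then $\zeta^{2r}=1$ by Proposition 3.1.3. □

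**Corollary 4.2.2.** *Conjecture A is false for every $3\le n\le\omega$, even for an operad whose slices in dimensions $1\le k<n$ are all the operad for monoids.*

*Proof.* Take every $P_k$ to be $\mathsf{Mon}_1$. The operad $A^1$ is contractible, has a system of binary compositions, and has strongly regular slices below dimension $n$. It does not realise $\Sigma^2\mathcal M_\zeta$ when $\zeta$ is a primitive fourth root of unity. By Lemma 1.2.4, some weak $n$-category is not weakly equivalent to an $A^1$-algebra. □

The missing example is a 3-groupoid, so the conjecture also fails when restricted to groupoids. The bound $n\ge3$ is sharp. Every bicategory is biequivalent to a strict 2-category, and a strict 2-category is an algebra for every 2-operad.

**Corollary 4.2.3.** *Conjecture B is false for every $3\le n\le\omega$. There are infinitely many contractible $n$-operads whose $k$-th slice is the operad for $k$-fold monoids for all $k<n$, and no two of which realise the same tricategories.*

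*Proof.* Take $P_k=\mathsf{Mon}_k$. The slices in dimensions $0$ and $1$ are correct because $A^r$ is 1-strict. The sets $\{\zeta\mid\zeta^{2r}=1\}$ are distinct for distinct $r$. □

*Remark* 4.2.4. Griffiths [Gri23] divides Conjecture A into two implications. The first says that strongly regular slices make the category of computads a presheaf category. The second says that this presheaf property suffices to model all weak $n$-categories. The first is the main result of [Bat02], and by Corollary 4.2.2 they cannot both hold.

Conjecture A also cannot be repaired by finding a better characterisation in terms of the same slices. For $n=3$, the operads $A^1$ and $A^\infty$ have isomorphic slices in dimensions $0$, $1$ and $2$, and only the second models all tricategories.

## 4.3 Future ideas

**Weak 1-cells** The converse in Theorem 4.1.1 is proved only for 1-strict operads. With weak units, the endomorphisms of an identity 1-cell need not be closed under all operations, which is the freedom exploited in [JK07]. An exact criterion for such operads may need a braided slice that retains the sources and targets of its arguments.

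**Higher dimensions** For a 1-strict operad, freeness of the braid actions is necessary in every dimension, by Lemma 1.2.4 and Proposition 3.1.3. We give no sufficient condition for $n\ge4$, and we do not claim that $A^\infty$ models all weak $n$-categories there. Its records above dimension two are symmetric, and we expect them to cause further degeneracies. Batanin's locally constant operads [Bat10] are a natural candidate to replace braided operads in those dimensions.
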